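\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}

\title{A short proof of the Tur\'an bound for Berge cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Berge-$F$ is a hypergraph obtained from a graph $F$ by enlarging its edges
to distinct hyperedges. Gerbner, Methuku and Palmer proved that, for all $n$,
$k$ and $r$, an $r$-uniform hypergraph on $n$ vertices with no Berge-$K_k$ has
at most $\max\{\ex(n,K_k),\ex(n,K_r,K_k)\}$ hyperedges.

We give a short proof of this theorem, using only the theorems of K\H{o}nig
and Tur\'an. In place of the symmetrization of red-blue graphs, we maximize the
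number of $r$-cliques minus the number of edges in a single uncolored graph.
We also recover the two general lemmas of Gerbner, Methuku and Palmer, and
their exact result for $k>r+2$.
\end{abstract}

\section{Introduction}

A hypergraph $\cH$ \emph{contains a Berge-$F$} if some copy of the graph $F$
on vertices of $\cH$ has its edges contained in pairwise distinct hyperedges,
one for each edge. Otherwise $\cH$ is \emph{Berge-$F$-free}. The notion is due
to Gerbner and Palmer \cite{gp1}. Our hypergraphs have no repeated hyperedges,
and $|\cH|$ is the number of hyperedges. We write
\[
\ex_r(n,\textup{Berge-}F)
\]
for the largest value of $|\cH|$ over all Berge-$F$-free $r$-uniform
hypergraphs with $n$ vertices.

This function is closely tied to counting cliques. Let $\cN(K_r,G)$ be the
number of $r$-cliques of a graph $G$. As in Alon and Shikhelman \cite{as}, let
$\ex(n,K_r,F)$ be its maximum over $F$-free graphs with $n$ vertices, so that
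$\ex(n,F)=\ex(n,K_2,F)$. Gerbner and Palmer \cite{gp2} showed that
\[
\ex(n,K_r,F)\le \ex_r(n,\textup{Berge-}F)\le \ex(n,K_r,F)+\ex(n,F).
\]
Gerbner, Methuku and Palmer \cite{gmp} proved that when $F$ is a clique, the
sum on the right can be replaced by the larger of its two terms
(Theorem~\ref{clique} below).

Their proof has two stages. The first bounds $|\cH|$ by the number of red
edges plus the number of blue $r$-cliques in an $F$-free graph with red and
blue edges. F\"uredi, Kostochka and Luo \cite{fkl} found an essentially
equivalent reduction independently, and Gerbner \cite{odd} later shortened the
argument. The second and much longer stage shows that a monochromatic Tur\'an
graph is optimal. It symmetrizes vertices, then symmetrizes whole classes, and
finally recolors edges. The generalizations of this stage by Gerbner, Nagy,
Patk\'os and Vizer \cite{gnpv} and by Gerbner \cite{multi} also symmetrize
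colored graphs.

The observation behind the present proof is that the position of the red edges
can be ignored. If $B$ is the blue subgraph of $G$, then the quantity to be
bounded is
\[
e(G)+\bigl(\cN(K_r,B)-e(B)\bigr),
\]
and nothing is lost by maximizing the two summands separately. The first is
bounded by Tur\'an's theorem. The second involves no colors and is bounded by
a short weight-shifting argument.

In Section~\ref{sec:general} we read off the reduction from K\H{o}nig's
theorem, and in Section~\ref{sec:clique} we prove the bound for cliques.

\section{General lemmas for Berge-\texorpdfstring{$F$}{F}-free hypergraphs}
\label{sec:general}

Throughout this section $r\ge2$. K\H{o}nig's theorem \cite{konig} states that
every bipartite graph has a matching and a vertex cover (a set of vertices
meeting every edge) of the same size.

The following is the first general lemma of \cite{gmp}, with $B$ in the role
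of the blue graph. The alternating-path proofs in \cite{gmp,odd} in effect
construct a minimum vertex cover; we simply start from one.

\begin{lemma}\label{cover}
For every Berge-$F$-free $r$-uniform hypergraph $\cH$ there are $F$-free
graphs $B\subseteq G$, both with vertex set $V(\cH)$, such that
\[
|\cH|\le e(G)-e(B)+\cN(K_r,B).
\]
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each hyperedge to the pairs of vertices that
it contains. Take a matching $M$ and a vertex cover $C$ with $|M|=|C|$. Since
$C$ meets each of the $|C|$ disjoint edges of $M$, every element of $C$ is
matched by $M$.

Let the edges of $G$ be the pairs matched by $M$, and let the edges of $B$ be
the pairs in $C$. Then $B\subseteq G$. Also $G$ is $F$-free, because $M$ would
turn a copy of $F$ into a Berge-$F$. The number of hyperedges in $C$ is
$|C|-e(B)=e(G)-e(B)$. A hyperedge outside $C$ has all of its pairs in $C$, so
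it is an $r$-clique of $B$.
\end{proof}

The second general lemma of \cite{gmp} follows by the degree count used there,
which goes back to \cite{gmv}. It is not needed in the next section.

\begin{cor}
Let $F'$ be $F$ with one vertex removed, and suppose that
$\ex(m,K_{r-1},F')\le cm$ for all $m\le n$. Then
$\ex_r(n,\textup{Berge-}F)\le\max\{1,2c/r\}\,\ex(n,F)$.
\end{cor}

\begin{proof}
In the graph $B$ of Lemma~\ref{cover} every neighborhood is $F'$-free, so
$r\,\cN(K_r,B)\le\sum_v c\,d_B(v)=2c\,e(B)$. Hence
$|\cH|\le e(G)-e(B)+\frac{2c}{r}e(B)\le\max\{1,2c/r\}\,e(G)$.
\end{proof}

\section{Berge-\texorpdfstring{$K_k$}{Kk}}
\label{sec:clique}

Fix $n$ and $k\ge2$, and put $q=k-1$. Split $n$ vertices into $q$ parts
(possibly empty) whose sizes differ by at most one. Let $T_j(n,q)$ consist of
the $j$-sets meeting each part at most once, and put $t_j=|T_j(n,q)|$. Thus
$T_2(n,q)$ is the Tur\'an graph, and it has $t_j$ cliques of size $j$.
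Tur\'an's theorem \cite{turan} states that $\ex(n,K_k)=t_2$.

For $3\le r<k$ and sufficiently large $n$, a theorem of Pikhurko \cite{pik}
implies that $\ex_r(n,\textup{Berge-}K_k)=t_r$. For $r=3$, exact results for
all $n$ were obtained by Maherani and Shahsiah \cite{masha} when $k\ge13$ and
by Gy\'arf\'as \cite{gyarfas} when $k=4$. The following bound covers all
values of the parameters.

\begin{thm}[Gerbner, Methuku, Palmer \cite{gmp}]\label{clique}
For all $n,r\ge1$ and $k\ge2$,
\[
\ex_r(n,\textup{Berge-}K_k)\le\max\{\ex(n,K_k),\,\ex(n,K_r,K_k)\}.
\]
\end{thm}

The proof uses Zykov's symmetrization \cite{zykov} in the weight-shifting form
of Motzkin and Straus \cite{ms}. Its use for linear combinations of clique
counts with coefficients of either sign, as in Claim~\ref{shift}, is due to
Bollob\'as \cite{boll}. We write $\sigma_j$ for the $j$th elementary symmetric
polynomial, with $\sigma_0=1$. A \emph{size vector} is a $q$-tuple of
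nonnegative integers with sum $n$. A size vector $a$ whose entries differ by
at most one has $\sigma_j(a)=t_j$ for every $j$.

\begin{proof}[Proof of Theorem~\ref{clique}]
For $r=1$ the bound is trivial, as $\ex(n,K_1,K_k)=n$. Let $r\ge2$, let $\cH$
be a Berge-$K_k$-free $r$-uniform hypergraph on $\{1,\dots,n\}$, and take $G$
and $B$ from Lemma~\ref{cover}.

\begin{clm}\label{shift}
Some size vector $a$ satisfies $\cN(K_r,B)-e(B)\le\sigma_r(a)-\sigma_2(a)$.
\end{clm}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
For nonnegative integers $x_1,\dots,x_n$ with sum $n$, put
\[
P(x)=\sum_{K}\prod_{i\in K}x_i-\sum_{ij\in E(B)}x_ix_j,
\]
where $K$ runs over the $r$-cliques of $B$. Among the vectors maximizing $P$,
choose $x$ with the fewest positive entries. Then
$P(x)\ge P(1,\dots,1)=\cN(K_r,B)-e(B)$.

Suppose that two non-adjacent vertices $u,v$ have $x_u,x_v>0$. No monomial of
$P$ contains both variables. So, with the other entries fixed,
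$P=\alpha+\beta x_u+\gamma x_v$, say with $\beta\ge\gamma$. Replacing
$(x_u,x_v)$ by $(x_u+x_v,0)$ does not decrease $P$, contrary to the choice
of~$x$.

Hence the vertices of positive weight form a clique of $B$, and there are at
most $q$ of them. Their weights, padded with zeros, form a size vector $a$
with $P(x)=\sigma_r(a)-\sigma_2(a)$.
\end{proof}

\begin{clm}\label{balance}
If a size vector $a$ has at least $r$ positive entries, then
$\sigma_r(a)-\sigma_2(a)\le t_r-t_2$.
\end{clm}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose that two entries differ by at least two, say $a_1\ge a_2+2$, and
replace them by $a_1-1$ and $a_2+1$. Their sum is unchanged and their product
grows by $d=a_1-a_2-1>0$. So $\sigma_2$ grows by $d$, while $\sigma_r$ grows
by $d\,\sigma_{r-2}(a_3,\dots,a_q)$. The latter is at least $d$, because at
least $r-2$ of the integers $a_3,\dots,a_q$ are positive.

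Thus $\sigma_r-\sigma_2$ does not decrease. No positive entry becomes zero, so
the step can be repeated. Since $\sigma_2$ strictly increases, we eventually
reach a size vector whose entries differ by at most one, and there
$\sigma_r-\sigma_2=t_r-t_2$.
\end{proof}

If the vector from Claim~\ref{shift} has fewer than $r$ positive entries, then
$\sigma_r(a)=0$. Otherwise Claim~\ref{balance} applies. In either case
\begin{equation}\label{surplus}
\cN(K_r,B)-e(B)\le\max\{0,\,t_r-t_2\}.
\end{equation}
Tur\'an's theorem gives $e(G)\le t_2$. Adding this to \eqref{surplus} and
using Lemma~\ref{cover}, we get
\begin{equation}\label{final}
|\cH|\le\max\{t_2,\,t_r\}.
\end{equation}
The Tur\'an graph is $K_k$-free, so $t_2\le\ex(n,K_k)$ and
$t_r\le\ex(n,K_r,K_k)$. The theorem follows.
\end{proof}

Inequality \eqref{surplus} is not new in itself. Goodarzi
\cite[Theorem~3.1]{goodarzi} proved, by symmetrizing and then balancing, the
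stronger statement that $\cN(K_r,B)/t_r\le e(B)/t_2$ for every $K_k$-free
graph $B$ on $n$ vertices when $2\le r\le\min\{q,n\}$. We have not seen it
applied to Berge cliques, and the proof above does not use it.

Claim~\ref{balance} also gives the exact result of \cite{gmp} without any
induction.

\begin{cor}
If $r\ge2$ and $k>r+2$, then $\ex_r(n,\textup{Berge-}K_k)=|T_r(n,k-1)|$ for
every $n$.
\end{cor}

\begin{proof}
The pairs covered by $T_r(n,q)$ form a $q$-partite graph, so $T_r(n,q)$ is
Berge-$K_k$-free. For $n\le q$ it contains every $r$-set, and there is nothing
more to prove. For $n>q$, Claim~\ref{balance} with $a=(n-q+1,1,\dots,1)$ gives
\[
t_r-t_2\ge\binom qr-\binom q2+(n-q)\left(\binom{q-1}{r-1}-(q-1)\right)\ge0,
\]
where the last inequality uses $2\le r\le q-2$. Now apply \eqref{final}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs,
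\emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{boll} B. Bollob\'as, On complete subgraphs of different orders,
\emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.

\bibitem{fkl} Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge
cycles, \emph{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{odd} D. Gerbner, A note on the Tur\'an number of a Berge odd cycle,
\emph{Australas. J. Combin.} 79 (2021), 205--214.

\bibitem{multi} D. Gerbner, Counting multiple graphs in generalized Tur\'an
problems, arXiv:2007.11645.

\bibitem{gmp} D. Gerbner, A. Methuku and C. Palmer, General lemmas for
Berge--Tur\'an hypergraph problems, \emph{European J. Combin.} 86 (2020),
103082; arXiv:1808.10842.

\bibitem{gmv} D. Gerbner, A. Methuku and M. Vizer, Asymptotics for the Tur\'an
number of Berge-$K_{2,t}$, arXiv:1705.04134.

\bibitem{gnpv} D. Gerbner, D. T. Nagy, B. Patk\'os and M. Vizer, $t$-wise
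Berge and $t$-heavy hypergraphs, arXiv:1902.03213.

\bibitem{gp1} D. Gerbner and C. Palmer, Extremal results for Berge
hypergraphs, \emph{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{gp2} D. Gerbner and C. Palmer, Counting copies of a fixed subgraph in
$F$-free graphs, \emph{European J. Combin.} 82 (2019), 103001.

\bibitem{goodarzi} A. Goodarzi, Convex hull of face vectors of colored
complexes, arXiv:1210.8390.

\bibitem{gyarfas} A. Gy\'arf\'as, The Tur\'an number of Berge-$K_4$ in triple
systems, \emph{SIAM J. Discrete Math.} 33 (2019), 383--392.

\bibitem{konig} D. K\H{o}nig, Gr\'afok \'es m\'atrixok,
\emph{Mat. Fiz. Lapok} 38 (1931), 116--119.

\bibitem{masha} L. Maherani and M. Shahsiah, Tur\'an numbers of complete
3-uniform Berge-hypergraphs, arXiv:1612.08856.

\bibitem{ms} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof
of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

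\bibitem{pik} O. Pikhurko, Exact computation of the hypergraph Tur\'an
function for expanded complete 2-graphs, \emph{J. Combin. Theory Ser. B} 103
(2013), 220--225.

\bibitem{turan} P. Tur\'an, On an extremal problem in graph theory (in
Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{zykov} A. A. Zykov, On some properties of linear complexes (in
Russian), \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
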